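# The Hausdorff dimension of ε-badly approximable systems of affine forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinbock proved that the badly approximable systems of $m$ affine forms in $n$ variables form a thick set. We find the first two terms, as $\varepsilon\to0$, of the Hausdorff dimension of the set of systems with approximation constant at least $\varepsilon$, inside any open set. The same two terms are obtained for every fixed irrational shift. We also find the exact leading term for every fixed rational shift and for every fixed matrix. The proofs combine effective equidistribution on the space of affine lattices with a sieve on a tree of cubes.

## §1. Introduction

**1.1.** Fix $m,n\in\mathbb N$ and put $d=m+n$. We write $M_{m,n}$ for the space of real $m\times n$ matrices, $\|\cdot\|$ for the maximum norm, $\|\cdot\|_{\mathbb Z}$ for the distance to the nearest integer vector, $|\cdot|$ for Lebesgue measure, and $\dim$ for Hausdorff dimension. A set is *thick* if it has full dimension in every nonempty open set. The parameter $\varepsilon>0$ is always small. Implied constants depend only on $m,n$ unless we say otherwise.

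For $A\in M_{m,n}$ let $c_A=\liminf\|Aq\|_{\mathbb Z}^m\|q\|^n$, where $q\to\infty$ in $\mathbb Z^n$. Schmidt [Sc] showed that $\{A:c_A>0\}$ is thick. For $m=n=1$, Hensley's theorem [H] gives the much finer statement
$$\dim\{A:c_A\ge\varepsilon\}=1-\frac6{\pi^2}\varepsilon-\frac{72}{\pi^4}\varepsilon^2\log\frac1\varepsilon+O(\varepsilon^2).\tag{1.1}$$
Simmons [Si], improving on Broderick and Kleinbock [BK], found the linear term for all $m,n$.

**1.2.** A system of affine forms is a pair $(A,b)\in M_{m,n}\times\mathbb R^m$. Put
$$\tilde c_{A,b}=\liminf_{q\to\infty}\|Aq+b\|_{\mathbb Z}^m\|q\|^n,\qquad \widetilde{\mathcal{BA}}(\varepsilon)=\{(A,b):\tilde c_{A,b}\ge\varepsilon\}.$$
Denote the slices of this set by $\mathcal{BA}^b(\varepsilon)\subset M_{m,n}$ ($b$ fixed) and $\mathcal{BA}_A(\varepsilon)\subset\mathbb R^m$ ($A$ fixed).

The main theorem of Kleinbock [K1] says that $\bigcup_\varepsilon\widetilde{\mathcal{BA}}(\varepsilon)$ is thick. This union and all its slices are now known to have full dimension and strong winning properties [BHKV, ET, BFS, HKS]. For a given $\varepsilon$, dimension drop was studied in [LSS, BKLR, KL]. Kim, Kim and Lim [KKL] proved
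$$\dim\mathcal{BA}^b(\varepsilon)\le mn-c\,\varepsilon^{M_0},\qquad \dim\mathcal{BA}_A(\varepsilon)\le m-c(A)\frac{\varepsilon}{\log(1/\varepsilon)}.$$
The first bound holds for every $b$, with an unspecified exponent $M_0$. The second holds whenever $A$ is not singular on average. Koivusalo and Ward [KW] removed the logarithm under a Diophantine condition on $A$. None of these results gives an asymptotic formula. Two examples show that such a formula has to depend on the arithmetic of the fixed variable.

**1.3. Example.** Let $m=n=1$ and $b=1/2$. Then $|q||Aq+b+p|=\frac14|2q||A(2q)+(2p+1)|$. Thus a rational shift leads to a homogeneous problem with congruence conditions.

**1.4. Example.** Suppose that $A^Tu\in\mathbb Z^n$ for some nonzero $u\in\mathbb Z^m$. Then $\|u\cdot b\|_{\mathbb Z}\le m\|u\|\,\|Aq+b\|_{\mathbb Z}$ for all $q$. So $\mathcal{BA}_A(\varepsilon)$ contains the dense open set $\{b:u\cdot b\notin\mathbb Z\}$.

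**1.5.** Write points of $\mathbb R^d$ as $v=(x,y)\in\mathbb R^m\times\mathbb R^n$, and let $\mathcal R=\{\|x\|^m\|y\|^n<1\}$. Let $K(v,l)$ be the number of $k\in\mathbb Z$ such that $v+kl$ lies in $\mathcal R$ and has a shorter $y$-component than $v$. Put
$$\gamma=\frac1{2\zeta(d)}\int_{v\in\mathcal R,\ 1\le\|y\|^n<e}\ \int_{\mathbb R^d}\big(K(v,l)-1\big)^+\,dl\,dv .$$
We show in §3.2 that $0<\gamma<\infty$. Our main result is the following.

**Theorem.** *For every nonempty open $W\subset M_{m,n}\times\mathbb R^m$,*
$$\dim\big(W\cap\widetilde{\mathcal{BA}}(\varepsilon)\big)=mn+m-\frac{mn}{m+n}\big(2^d\varepsilon+\gamma\varepsilon^2\big)+O\big(\varepsilon^3\log^3\tfrac1\varepsilon\big).$$

Letting $\varepsilon\to0$ recovers Kleinbock's theorem. In contrast with (1.1), the second term contains no logarithm.

**1.6.** To treat a fixed shift, define
$$\kappa_N=\prod_{p\nmid N}(1-p^{-d})\cdot\begin{cases}1/2,&N=1,2,\\[2pt] \sum_{1\le k<N/2,\ (k,N)=1}k^{-d},&N\ge3,\end{cases}$$
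the product being over primes. Note that $\kappa_N<1$ and $\kappa_N\to1$.

**Theorem.** *Let $W\subset M_{m,n}$ be nonempty and open.*

*(a) Uniformly over all $b\notin\mathbb Q^m$,*
$$\dim\big(W\cap\mathcal{BA}^b(\varepsilon)\big)=mn-\frac{mn}{m+n}\big(2^d\varepsilon+\gamma\varepsilon^2\big)+O\big(\varepsilon^3\log^3\tfrac1\varepsilon\big).$$

*(b) If $b$ has finite order $N$ in $\mathbb R^m/\mathbb Z^m$, then*
$$\dim\big(W\cap\mathcal{BA}^b(\varepsilon)\big)=mn-\frac{mn}{m+n}\,\kappa_N2^d\varepsilon+O_N\big(\varepsilon^2\log\tfrac1\varepsilon\big).$$

Part (a) requires no Diophantine condition on $b$. For $N=1$, the linear term in (b) is the one found by Simmons, and (1.1) shows that the error term in (b) cannot be improved in general. When $m=n=1$, the coefficient of $-\varepsilon$ is $6/\pi^2$ for $b=0$, $8/\pi^2$ for $b=1/2$, and $2$ for irrational $b$.

**1.7.** Let
$$g_t=\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix},\qquad L_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},$$
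and put
$$\rho(A)=\sup_{\mathcal K}\ \limsup_{T\to\infty}\frac1T\big|\{t\in[0,T]:g_tL_A\mathbb Z^d\in\mathcal K\}\big|,$$
where $\mathcal K$ runs over compact sets of unimodular lattices. Then $\rho(A)=1$ for almost every $A$ and for every badly approximable $A$, while $\rho(A)=0$ means that $A$ is singular on average.

**Theorem.** *For every $A\in M_{m,n}$ and every nonempty open $W\subset\mathbb R^m$,*
$$\dim\big(W\cap\mathcal{BA}_A(\varepsilon)\big)=m-m\,\rho(A)\,2^d\varepsilon+o_A(\varepsilon).$$

**1.8.** As in [K1], approximation is encoded by the $g_t$-orbit of a translated lattice. In §2 we transfer probabilities from Haar measure to these orbits. The tools are W. Kim's equidistribution theorem [Ki], first applied to this problem in [KKL], and a height function in the style of Eskin and Margulis [EM]. The Haar probabilities are computed in §3. In §4 they are converted into dimensions by a sieve whose basic induction is of the local lemma type used by Peres and Schlag [PS].

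Theorems 1.5 and 1.6 are proved in §5, and Theorem 1.7 in §6. The latter proof uses classical transference [C] with a sparse family of dual vectors, an idea found in [BL, BKLR, KKL]. We end with remarks and questions in §7.

## §2. Equidistribution in the space of free lattices

**2.1.** Let $G_0=SL_d(\mathbb R)$ and $G=G_0\ltimes\mathbb R^d$. Let $\Omega_\infty$ be the space of *free lattices* $\Xi=\Lambda+w$, where $\Lambda\subset\mathbb R^d$ is a unimodular lattice, and let $\mu_\infty$ be its $G$-invariant probability measure.

For finite $N$, let $\Omega_N$ consist of those $\Xi$ for which $w$ has order exactly $N$ in $\mathbb R^d/\Lambda$. This is a single $G_0$-orbit. Its invariant probability measure $\mu_N$ is obtained by choosing $\Lambda$ at random, and then choosing $w$ uniformly among the $J_N=N^d\prod_{p\mid N}(1-p^{-d})$ points of order $N$.

If $b$ has order $N\le\infty$ in $\mathbb R^m/\mathbb Z^m$, then
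$$\Xi_{A,b}=\{(Aq+b+p,\,q):p\in\mathbb Z^m,\ q\in\mathbb Z^n\}\in\Omega_N .$$
We fix $N$. When it is finite, constants may depend on it.

The *time* of $v=(x,y)$ is $\mathsf t(v)=n\log\|y\|$. For an interval $I$, put
$$\mathcal R_\varepsilon(I)=\{v:\|x\|^m\|y\|^n<\varepsilon,\ \mathsf t(v)\in I\}.$$
With $\nu=2^d\varepsilon$ and $\lambda=\frac1m+\frac1n$, we have
$$|\mathcal R_\varepsilon(I)|=\nu|I|,\qquad g_t\mathcal R_\varepsilon(I)=\mathcal R_\varepsilon(I-t),\qquad g_tL_Bg_{-t}=L_{e^{\lambda t}B}.$$

An *$\varepsilon$-hit* of $\Xi$ in $I$ is a point $v\in\Xi\cap\mathcal R_\varepsilon(I)$. If $N<\infty$, we also require that $v$ be a shortest nonzero point of $\Xi$ on the line $\mathbb Rv$. This requirement is $G_0$-equivariant. Let $H_\varepsilon(I)\subset\Omega_N$ be the set of $\Xi$ having an $\varepsilon$-hit in $I$. By Siegel's formula, the $\mu_N$-mean number of nonzero points of $\Xi$ in a Borel set $Y$ is $O(|Y|)$.

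**2.2.** Let $U\subset M_{m,n}$ be the cube $[0,1]^{mn}$. Let $\delta(\Lambda)\le1$ be the length of a shortest nonzero vector of $\Lambda$. For $q\in\mathbb N$, let $\delta_q(\Xi)$ be the length of a shortest vector of $\Lambda+qw$.

**Lemma.** *There are $\beta,\tau,C_0>0$ and $C_1\ge1$, with $R=e^{\lambda\tau}$ an integer, such that for every $M\ge0$ the function*
$$V_M(\Xi)=C_1\delta(\Lambda)^{-\beta}+\sum_{1\le q\le M}q^{-2}\delta_q(\Xi)^{-\beta}\ \ge1$$
*satisfies*
$$\int_U\ \sup_{\|B'\|\le1}V_M(L_{B'}g_\tau L_B\Xi)\,dB\le\tfrac12V_M(\Xi)+C_0 .$$

*Proof.* Let $\mathbf w\in\bigwedge^j\mathbb R^d$, $0<j<d$, represent a subspace $E$. The top eigenvalue of $g_t$ on $\bigwedge^j\mathbb R^d$ is at least $e^{t/d}$. The component of $L_B\mathbf w$ in the top eigenspace is nonzero when $E$ is in general position with respect to $\{x=-By\}$, which holds for generic $B$. By compactness of the Grassmannian,
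$$\sup_{B\in U}\|g_tL_B\mathbf w\|\gg e^{t/d}\|\mathbf w\|\qquad(t\ge0).\tag{2.1}$$

The coordinates of $g_tL_B\mathbf w$ are polynomials in $B$ of bounded degree. Hence there is $\beta>0$ such that, on any ball, $\|g_tL_B\mathbf w\|$ is less than $\eta$ times its supremum only on a proportion $O(\eta^{2\beta})$ of the ball [KM2]. In particular,
$$\int_U\|g_tL_Bv\|^{-\beta}\,dB\ll e^{-\beta t/d}\|v\|^{-\beta}\qquad(v\in\mathbb R^d\smallsetminus\{0\}).\tag{2.2}$$

Quantitative nondivergence [K2, Theorem 2.2] says the following. If $r\le1$, and the supremum in (2.1) is at least $r^j$ whenever $\mathbf w$ represents a rank $j$ subgroup of $\Lambda$, then
$$|\{B\in U:\delta(g_tL_B\Lambda)<\eta\}|\ll(\eta/r)^{2\beta}.$$
Such $\mathbf w$ satisfy $\|\mathbf w\|\gg\delta(\Lambda)^j$, so we may take $r\asymp\min(1,e^{t/d^2}\delta(\Lambda))$. This gives
$$\int_U\delta(g_tL_B\Lambda)^{-\beta}\,dB\ll 1+e^{-\beta t/d^2}\delta(\Lambda)^{-\beta}.\tag{2.3}$$

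Let $v_q$ be a shortest vector of $\Lambda+qw$. All other vectors of $\Lambda+qw$ have length at least $\delta(\Lambda)/2$. Therefore, for $B\in U$,
$$\delta_q(g_\tau L_B\Xi)^{-\beta}\le\|g_\tau L_Bv_q\|^{-\beta}+O_\tau\big(\delta(\Lambda)^{-\beta}\big).$$
Also, $L_{B'}$ changes $V_M$ by a factor of at most $(n+1)^\beta$. The lemma now follows from (2.2) and (2.3), on choosing first $\tau$ and then $C_1$ large. ∎

**2.3.** For $f\in C_c^\infty(\Omega_N)$, let $\mathcal S(f)$ be the supremum of $\delta(\Lambda)^{-l}|\mathcal Df(\Xi)|$ over all $\Xi$ and all monomials $\mathcal D$ of degree at most $l$ in a basis of the Lie algebra. For $\xi\in\mathbb R^d\smallsetminus\mathbb Q^d$, put
$$\vartheta(\xi,X)=\min\Big\{K\in\mathbb N:\min_{1\le q\le K}\|q\xi\|_{\mathbb Z}\le K^2/X\Big\}.$$
We quote two results. The norm $\mathcal S$ dominates the Sobolev norms used in their sources.

**Theorem.** *There are $l\in\mathbb N$, constants $\sigma,C>0$, and a compactly supported probability density $\phi$ on $M_{m,n}$ such that*
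$$\mathrm{Err}=\int\phi(B)f(g_tL_B\Xi)\,dB-\int f\,d\mu_N\qquad(t\ge0)$$
*obeys the following bounds.*

*(a)* [Ki, Theorem 1.3] *Let $N=\infty$, $\Xi=g(\mathbb Z^d+\xi)$ with $g\in G_0$ and $\xi\notin\mathbb Q^d$, and $\vartheta=\vartheta(\xi,e^{t/2m})$. If $\|g^{\pm1}\|\le\vartheta^\sigma$, then $\mathrm{Err}\ll\mathcal S(f)\vartheta^{-\sigma}$.*

*(b)* [KM1, Proposition 2.4.8; KMi, §2] *If $N<\infty$, $\Xi\in\Omega_N$ and $t\ge C(1+\log(1/\delta(\Lambda)))$, then $\mathrm{Err}\ll\mathcal S(f)e^{-\sigma t}$.*

**2.4. Proposition.** *There is a constant $C_2$ with the following property. Let $T$ be large, and let $E$ be an intersection of at most three sets $H_\varepsilon(I)$ with $I\subset[0,T]$. If $N=\infty$, let $M\ge e^{C_2T}$ and let $\Xi=\Lambda+w$ with $w$ of infinite order. Otherwise let $M=0$ and $\Xi\in\Omega_N$. Then for $t\ge C_2T$,*
$$\Big|\,|\{B\in U:g_tL_B\Xi\in E\}|-\mu_N(E)\Big|\le e^{-T}V_M(\Xi).$$

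*Proof.* We may assume $V_M(\Xi)\le e^T$. Let $F$ be either $E$ or its complement. It suffices to show that $|\{B\in U:g_tL_B\Xi\in F\}|\ge\mu_N(F)-e^{-T}$.

Put $r=e^{-C_3T}$. Let $\mathcal O$ be the $r$-ball about the identity in $G$, or in $G_0$ if $N<\infty$. The regions $\mathcal R_\varepsilon(I)$ lie in the ball of radius $e^T$, where $\mathcal O^2$ moves points by $O(re^T)$. The $O(re^T)$-neighbourhood of their boundaries has volume $O(re^{dT})$. If $\Xi'\in F$ has no point in this neighbourhood, then $\mathcal O^2\Xi'\subset F$.

By Siegel's formula, for large $C_3$ the set
$$F'=\{\Xi'=\Lambda'+w':\mathcal O^2\Xi'\subset F,\ \delta(\Lambda')\ge r\}$$
has measure at least $\mu_N(F)-e^{-2T}$. Convolve $1_{\mathcal OF'}$ with a bump function supported in $\mathcal O$. This gives $f\in C_c^\infty$ with $1_{F'}\le f\le1_F$ and $\mathcal S(f)\le e^{O(T)}$.

Let $s=2T/\lambda$. Since $g_{t-s}L_{B'}g_sL_B=g_tL_{B+e^{-2T}B'}$,
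$$\int_Uf(g_tL_B\Xi)\,dB=\int_U\int\phi(B')f(g_{t-s}L_{B'}\,g_sL_B\Xi)\,dB'\,dB+O(e^{-2T}).$$
We claim that the inner integral equals $\int f\,d\mu_N+O(e^{-2T})$, which finishes the proof.

We have $\delta(\Lambda)\ge e^{-T/\beta}$. By reduction theory, $\Xi=g(\mathbb Z^d+\xi)$ with $\|g^{\pm1}\|\le e^{O(T)}$, and the same bound holds for $g_sL_Bg$. For finite $N$, the claim follows from Theorem 2.3(b).

For $N=\infty$, the bound on $V_M$ also gives $\|q\xi\|_{\mathbb Z}\ge e^{-O(T)}q^{-2/\beta}$ for $q\le M$. Given any $C_4$, this implies $\vartheta(\xi,e^{(t-s)/2m})\ge e^{C_4T}$ once $C_2$ is large enough. For large $C_4$, the claim follows from Theorem 2.3(a). ∎

## §3. Mean values

**3.1.** For a Borel function $f\ge0$, Siegel's formula says that the mean of $\sum f(l)$ over the nonzero $l\in\Lambda$ is $\int f$. Over primitive $l$, it is $\zeta(d)^{-1}\int f$. Averaging over $w$ turns a sum over $v\in\Lambda+w$ into an integral over $\mathbb R^d$.

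**Lemma.** *(a) The mean number of linearly independent pairs $l,l'\in\Lambda$ with $l\in\mathcal R_\varepsilon(I)$ and $l'\in\mathcal R_\varepsilon(I')$ is $O(\varepsilon^2|I||I'|)$.*

*(b) The $\mu_\infty$-mean number of non-collinear triples of $\varepsilon$-hits in $I$ is $O(\varepsilon^3|I|^3)$.*

*Proof.* Both quantities are means of a sum $\sum F(l,l')$ over independent pairs. In (b) we take $F(l,l')=\int f(v)f(v+l)f(v+l')\,dv$, where $f$ is the indicator of $\mathcal R_\varepsilon(I)$. For $d\ge3$, such a mean equals $\int F$ by Rogers [R], and we are done.

Let $d=2$. The integer matrices of determinant $D\ne0$ form $\sigma_1(|D|)$ orbits under $SL_2(\mathbb Z)$, where $\sigma_1$ is the sum of divisors. Unfolding each orbit shows that the mean is a constant multiple of
$$\sum_{D\ne0}\frac{\sigma_1(|D|)}{|D|}\varphi(D).$$
Here $\varphi$ is the density of the image of $F\,dl\,dl'$ under the determinant, computed by integration over level sets.

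Fix the $y$-coordinates of the two or three points involved. The determinant is then a linear form in their $x$-coordinates, each of which is uniform on an interval symmetric about $0$. Let $[-X,X]$ be the largest of the ranges of the terms of this form. The determinant is at most $3X$ in absolute value, and its probability density is at most $1/(2X)$. Since $\sum_{1\le D\le3X}\sigma_1(D)/D\le3\zeta(2)X$, integrating over the $y$-coordinates shows that the mean is $O(\int F)$. ∎

**3.2.** For $0<s\le\infty$, let $K_s(v,l)$ be the number of $k\in\mathbb Z$ with $v+kl\in\mathcal R_1\big((\mathsf t(v)-s,\mathsf t(v))\big)$. Put
$$\gamma(s)=\frac1{2\zeta(d)}\int_{\mathcal R_1([0,1))}\int_{\mathbb R^d}(K_s-1)^+\,dl\,dv,$$
so that $\gamma=\gamma(\infty)$.

**Lemma.** *For $s\ge n$,*
$$\int_{\mathcal R_1([0,1))}\int_{\mathbb R^d}(K_\infty-K_s)\,1_{\{K_\infty\ge2\}}\,dl\,dv\ll e^{-s/4}.\tag{3.1}$$
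*Consequently $0<\gamma<\infty$ and $\gamma(s)=\gamma+O(e^{-s/4})$.*

*Proof.* Write $l=(l_x,l_y)$. If $K_\infty\ge2$, then three points of $v+\mathbb Zl$ lie in $\mathcal R$. At most one of them has $\|x\|<\|l_x\|/2$, and at most one has $\|y\|<\|l_y\|/2$. The remaining point shows that $\|l_x\|^m\|l_y\|^n\le2^d$.

Let $v'=v+kl=(x',y')$ be counted by $K_\infty-K_s$. Then $\|y'\|\le\|y\|/e$, so $\|l_y\|\gg1/|k|$. It follows that $\|l_x\|^m\ll|k|^n$, and hence $\|x'\|^m\ll|k|^d$. With $u=\|y'\|^n$, the possible $v'$ have volume
$$\ll\int_0^{e^{1-s}}\min(|k|^d,u^{-1})\,du\le|k|^{d/4}\int_0^{e^{1-s}}u^{-3/4}\,du\ll|k|^{d/4}e^{-s/4}.$$
As $dl=|k|^{-d}dv'$ and $3d/4>1$, summing over $k$ gives (3.1).

For finite $s$ we have $\iint K_s=4^ds\sum_{k\ne0}|k|^{-d}<\infty$, so $\gamma<\infty$. Small vectors $l$ give a positive contribution to $\gamma$. ∎

**3.3. Proposition.** *Let $P(T)$ be the $\mu_\infty$-probability that there is no $\varepsilon$-hit in $[0,T)$. Then*
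$$P(T)=1-\nu T+\tfrac12\nu^2T^2-\varepsilon^2\int_0^T\gamma(s)\,ds+O(\varepsilon^3T^3).$$

*Proof.* Let $X$ be the number of hits, and put $\psi(X)=\sum_{0\le i<X}(i-1)^+$. Then $\psi(X)=\binom{X-1}2$ for $X\ge1$, so
$$1_{\{X=0\}}=1-X+\binom X2-\psi(X).$$
By §3.1, the means of $X$ and $\binom X2$ are $\nu T$ and $\frac12\nu^2T^2$.

Let $\Psi=\sum_{\mathcal L}\psi(X_{\mathcal L})$, where $\mathcal L$ runs over affine lines and $X_{\mathcal L}$ is the number of hits on $\mathcal L$. If all the hits are collinear, then $\Psi=\psi(X)$. Otherwise both numbers lie in $[0,\binom X2]$. In that case every pair of hits extends to a non-collinear triple, so $\binom X2$ is at most three times the number of such triples. By Lemma 3.1(b), the means of $\Psi$ and $\psi(X)$ differ by $O(\varepsilon^3T^3)$.

Almost surely the hits have distinct times. Ordering the hits on each line by time gives
$$\Psi=\frac12\sum_{v\in\Xi\cap\mathcal R_\varepsilon([0,T))}\ \sum_{l\in\Lambda\text{ primitive}}\Big(\#\big\{k:v+kl\in\mathcal R_\varepsilon([0,\mathsf t(v)))\big\}-1\Big)^+ .$$
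Apply §3.1, and rescale the $x$-components of $v$ and $l$ by $\varepsilon^{1/m}$. The mean of $\Psi$ becomes
$$\frac{\varepsilon^2}{2\zeta(d)}\int_{\mathcal R_1([0,T))}\int_{\mathbb R^d}\big(K_{\mathsf t(v)}(v,l)-1\big)^+\,dl\,dv .$$
Each $K_s$ is invariant under $g_t$, which preserves volume and translates time. So this expression equals $\varepsilon^2\int_0^T\gamma(s)\,ds$. ∎

**3.4.** Let $\ell_1<\ell_2\ll\log(1/\varepsilon)$ be integers with $(\ell_1-1)\tau\ge4\log(1/\varepsilon)$. Take three adjacent intervals $I'',I',I$, in this order, of lengths $(\ell_2-\ell_1)\tau$, $(\ell_1-1)\tau$ and $\tau$. Put
$$p_1=\mu_N(H_\varepsilon(I)),\quad p_2=\mu_N(H_\varepsilon(I)\cap H_\varepsilon(I')),\quad p_3=\mu_N(H_\varepsilon(I)\cap H_\varepsilon(I')\cap H_\varepsilon(I'')),$$
$$\Theta=p_1-p_2+(\ell_1-\tfrac12)p_1^2.\tag{3.2}$$

**Corollary.** *We have $p_1\asymp\varepsilon$ and $p_3\le p_2\ll\varepsilon^2\ell_1$. Moreover:*

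*(a) if $N=\infty$, then $\Theta=\tau(\nu+\gamma\varepsilon^2)+O(\varepsilon^3\ell_2^3)$ and $p_3\ll\varepsilon^3\ell_2^3$;*

*(b) if $N<\infty$, then $\Theta=\tau\kappa_N\nu+O(\varepsilon^2\ell_1)$.*

*Proof.* (a) We have $p_1=1-P(\tau)=\nu\tau+O(\varepsilon^2)$. The mean number of pairs of hits in $I\times I'$ is $\nu^2|I||I'|$, which bounds $p_2$. By Proposition 3.3 and Lemma 3.2,
$$p_1-p_2=P((\ell_1-1)\tau)-P(\ell_1\tau)=\nu\tau-(\ell_1-\tfrac12)\nu^2\tau^2+\gamma\tau\varepsilon^2+O(\varepsilon^3\ell_1^3).$$
This gives the formula for $\Theta$.

Non-collinear triples contribute $O(\varepsilon^3\ell_2^3)$ to $p_3$. The earliest and latest points of a collinear triple differ in time by more than $s=(\ell_1-1)\tau$. By (3.1) and the averaging used in §3.3, such triples contribute $O(\varepsilon^2e^{-s/4})=O(\varepsilon^3)$.

(b) Every nonzero point of $\Xi$ has the form $v=(k/N)l$, with $l\in\Lambda$ primitive, $k\ge1$ and $(k,N)=1$. Conversely, each such vector lies in exactly one of the $J_N$ free lattices over $\Lambda$. The points of that free lattice on $\mathbb Rv$ are the $(k'/N)l$ with $k'\equiv k\pmod N$.

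If $N\ge3$, then $v$ is shortest on its line exactly when $k<N/2$, and it is then the only shortest point. If $N\le2$, the shortest points are the two opposite ones with $k=1$. Each admissible $k$ contributes $(N/k)^d\nu\tau/(\zeta(d)J_N)$ to the mean number of hits in $I$. Hence the mean number of lines through $0$ carrying a hit in $I$ is $\kappa_N\nu\tau$.

Hits $v,v'$ on different lines give independent vectors $Nv,Nv'\in\Lambda$, and $N\mathcal R_\varepsilon(I)=\mathcal R_{N^d\varepsilon}(I+n\log N)$. Hits at different times lie on different lines. So Lemma 3.1(a) gives $p_1=\kappa_N\nu\tau+O(\varepsilon^2)$ and $p_2\ll\varepsilon^2\ell_1$. ∎

## §4. Sieves and Hausdorff dimension

**4.1.** Fix a closed cube $Q\subset\mathbb R^D$ and an integer $R\ge2$. Divide $Q$ into $R^{Dk}$ congruent closed cubes, said to be of *level* $k$. Choose a nested sequence $Q=Q_0\supset Q_1\supset\cdots$ of such cubes uniformly at random, so that its limit point is uniform in $Q$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $Q_k$, trivial for $k\le0$.

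A *sieve* is a sequence $\chi=(\chi_k)$ of $\{0,1\}$-valued functions such that $\chi_k$ is $\mathcal F_k$-measurable and $\chi_k=0$ for $k\le0$. Put
$$s_k=\prod_{j\le k}(1-\chi_j),\qquad Z_k=\mathbb Es_k .$$
Let $S(\chi)\subset Q$ be the set of limit points of the sequences along which every $\chi_k$ vanishes.

**Lemma.** *(a) $\dim S(\chi)\le D+\liminf_k\frac{\log Z_k}{k\log R}$.*

*(b) Let $0<a<D$ and $c>0$. Suppose that for every sieve $\omega$ satisfying $\mathbb E\omega_k\le cR^{-ak}$ for all $k$, the sieve $\max(\chi,\omega)$ has all its $Z_k$ positive. Then $\dim S(\chi)\ge D-a$.*

*Proof.* (a) The set $S(\chi)$ is covered by $Z_kR^{Dk}$ cubes of level $k$.

(b) Otherwise $S(\chi)$ has a cover for which the sum of the $(D-a)$-th powers of the diameters is arbitrarily small. Replace each covering set by all the cubes that meet it, at a level where the side is comparable to its diameter. We obtain $n_k$ cubes of level $k$, with $\sum_kn_kR^{-(D-a)k}\le c$.

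Let $\omega_k=1$ when $Q_k$ is one of these cubes. Then $\mathbb E\omega_k\le cR^{-ak}$. By compactness, there is a nested sequence along which all $\chi_k$ and $\omega_k$ vanish. Its limit point lies in $S(\chi)$ but in no covering set, a contradiction. ∎

**4.2. Lemma.** *Suppose that $\mathbb E[\chi_k\mid\mathcal F_{k-\ell}]\le p_k$ for all $k$, and that any $\ell$ consecutive $p_k$ have sum at most $\eta\le1/10$.*

*(a) Then*
$$\dim S(\chi)\ge D-(1+10\eta)\limsup_k\frac{p_1+\dots+p_k}{k\log R}.$$

*(b) Suppose also that $\mathbb E[\chi_k\mid\mathcal F_{k-\ell}]\ge p_k^-\ge0$, and that $\mathbb E[\chi_j\chi_k\mid\mathcal F_{k-2\ell}]\le p^*$ for $k-\ell<j<k$. Then*
$$\dim S(\chi)\le D-\limsup_k\frac{p_1^-+\dots+p_k^-}{k\log R}+\frac{3\ell p^*}{\log R}.$$

*Proof.* (a) Take $0<\alpha<\eta/\ell$ and put $\pi_k=(1+5\eta)p_k+\alpha$. Any $\ell$ consecutive $\pi_k$ have sum at most $5\eta/2$. So the product of the corresponding factors $1-\pi_k$ is at least $(1+5\eta)^{-1}$.

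Choose $a,c_1>0$ with $\prod_{j\le k}(1-\pi_j)\ge c_1R^{-ak}$ for all $k$. Let $\omega$ be a sieve with $\mathbb E\omega_k\le\alpha c_1R^{-ak}$. We claim that $Z_k\ge(1-\pi_k)Z_{k-1}$ for the sieve $\max(\chi,\omega)$. Indeed, if this holds for smaller indices, then
$$Z_{k-1}-Z_k\le\mathbb E[s_{k-\ell}\chi_k]+\mathbb E\omega_k\le p_kZ_{k-\ell}+\alpha Z_{k-1}\le\pi_kZ_{k-1}.$$
Now apply Lemma 4.1(b), use $-\log(1-\pi_k)\le(1+5\eta/2)\pi_k$ to choose $a$, and let $\alpha\to0$.

(b) With $\omega=0$, the preceding argument gives $Z_{k-2\ell}\le3Z_{k-1}$. Therefore
$$Z_{k-1}-Z_k\ge\mathbb E[s_{k-\ell}\chi_k]-\sum_{k-\ell<j<k}\mathbb E[s_{k-2\ell}\chi_j\chi_k]\ge(p_k^--3\ell p^*)Z_{k-1}.$$
Apply Lemma 4.1(a). ∎

**4.3.** We now need a second-order estimate, whose hypotheses are allowed to deteriorate where a height function is large. Let
$$2\le\ell_1<\ell_2<\ell_3=\ell\ll\log(1/\varepsilon),\qquad p_1\asymp\varepsilon,\qquad 0\le p_3\le p_2\ll\varepsilon^2\ell .$$
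Define $\Theta$ by (3.2), and put $\Theta^\pm=\Theta\pm C(p_3+\varepsilon^3\ell^2)$, where $C$ is a large constant. For a sieve $\chi$, put
$$\chi_k^{(1)}=\chi_k,\qquad\chi_k^{(2)}=\chi_k\max_{k-\ell_1<j<k}\chi_j,\qquad\chi_k^{(3)}=\chi_k^{(2)}\max_{k-\ell_2<j\le k-\ell_1}\chi_j .$$

**Proposition.** *Let $V_k\ge0$ be $\mathcal F_k$-measurable functions with*
$$\mathbb E[V_k\mid\mathcal F_{k-1}]\le\tfrac12V_{k-1}+C_0\qquad(k\ge1).\tag{4.1}$$
*Let $k_0\ge\ell$ satisfy $V_0\le2^{k_0-\ell}C_0$, and let $\chi_k=0$ for $k\le k_0$. Suppose that*
$$\big|\mathbb E[\chi_k^{(i)}\mid\mathcal F_{k-\ell_i}]-p_i\big|\le\varepsilon^3V_{k-\ell_i}\tag{4.2}$$
*for $k>k_0$ when $i=1$, and for $k>k_0+\ell$ when $i=2,3$. Then $Z_k\le e^{-\Theta^-(k-k_0-2\ell)}$ for all $k$, and*
$$D-\frac{\Theta^+}{\log R}\le\dim S(\chi)\le D-\frac{\Theta^-}{\log R}.$$

*Proof.* Let $\omega$ be a sieve with $\mathbb E\omega_k\le ce^{-\Theta^+k}$. Take $c\le\varepsilon^3(1-2p_1)^{k_0+2\ell}$ so small that $\omega_k=0$ for $k\le k_0$. Let $s_k$ and $Z_k$ refer to $\tilde\chi=\max(\chi,\omega)$, and put
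$$W_k=\mathbb E[s_kV_k],\qquad\eta_k=1-Z_k/Z_{k-1}.$$
We prove by induction on $k$ that

(i) $\eta_k\le2p_1$, and $W_k\le4C_0Z_k$ if $k\ge k_0-\ell$;

(ii) $\eta_k=p_1+O(\varepsilon^2\ell)$ if $k>k_0+\ell$;

(iii) $\Theta^-\le-\log(1-\eta_k)\le\Theta^+$ if $k>k_0+2\ell$.

The proposition then follows from Lemma 4.1, with $\omega=0$ for the upper bounds.

For $k\le k_0$ we have $Z_k=1$, and (i) follows from $\mathbb EV_k\le2^{-k}V_0+2C_0$. Let $k>k_0$. The induction hypothesis and the choice of $c$ give
$$\mathbb E\omega_j\le\varepsilon^3Z_{j-1}\quad(j\le k),\qquad Z_j=(1+O(\varepsilon\ell))Z_{k-1}\quad(k-\ell\le j<k).$$
Hence
$$\eta_kZ_{k-1}\le p_1Z_{k-\ell_1}+\varepsilon^3W_{k-\ell_1}+\mathbb E\omega_k\le2p_1Z_{k-1}.$$
By (4.1),
$$W_k\le\tfrac12W_{k-1}+C_0Z_{k-1}\le3C_0Z_{k-1}\le4C_0Z_k .$$
This proves (i).

Next, we have the identity
$$s_{k-1}\tilde\chi_k=s_{k-\ell_1}\tilde\chi_k^{(1)}-s_{k-\ell_2}\tilde\chi_k^{(2)}+s_{k-\ell_2}\tilde\chi_k^{(3)}.$$
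Its last term lies between $0$ and $s_{k-\ell_3}\tilde\chi_k^{(3)}$. Replacing $\tilde\chi^{(i)}_k$ by $\chi^{(i)}_k$ changes each expectation by at most $\sum_{k-\ell<j\le k}\mathbb E\omega_j\ll\varepsilon^3\ell Z_{k-1}$. So for $k>k_0+\ell$, (4.2) and (i) give
$$\eta_k=p_1\frac{Z_{k-\ell_1}}{Z_{k-1}}-p_2\frac{Z_{k-\ell_2}}{Z_{k-1}}+O(p_3+\varepsilon^3\ell).\tag{4.3}$$
This implies (ii).

If $k>k_0+2\ell$, then (ii) gives $Z_{k-\ell_1}/Z_{k-1}=1+(\ell_1-1)p_1+O(\varepsilon^2\ell^2)$. Substituting in (4.3),
$$\eta_k=p_1+(\ell_1-1)p_1^2-p_2+O(p_3+\varepsilon^3\ell^2).$$
Since $-\log(1-\eta_k)=\eta_k+\frac12p_1^2+O(\varepsilon^3\ell)$, we obtain (iii). ∎

## §5. Proofs of Theorems 1.5 and 1.6

**5.1.** Let $b$ have order $N\le\infty$, and take $\tau$ and $R$ from Lemma 2.2. Fix a cube $Q=A_0+e^{-\lambda t_0}U$ with $t_0\ge0$. Put $t_k=t_0+k\tau$, and write
$$Q_k=A_k+e^{-\lambda t_k}U,\qquad\Xi_k=g_{t_k}\Xi_{A_k,b}.$$
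Given $\mathcal F_k$, the random limit point $A$ satisfies
$$g_{t_k+t}\,\Xi_{A,b}=g_tL_B\,\Xi_k,\qquad B\text{ uniform in }U.\tag{5.1}$$

Choose an integer $\ell_0\asymp\log(1/\varepsilon)$ with $(n+1)R^{1-\ell_0}\le\varepsilon^5$ and $\ell_0\tau\ge4\log(1/\varepsilon)$. For $i=1,2,3$, put $\ell_i=\lceil C_2+2\rceil\ell_{i-1}$. Let $M=\lceil e^{C_2\ell_2\tau}\rceil$ if $N=\infty$, and $M=0$ otherwise.

Put $V_k=V_M(\Xi_k)$. These numbers are finite, because $M$ is finite and no multiple of an irrational $b$ is integral. By (5.1), $\Xi_{k+1}=L_{B'}g_\tau L_B\Xi_k$ with $\|B'\|\le1$. So Lemma 2.2 gives (4.1). Let $k_0\ge\ell_3$ be any integer with $V_0\le2^{k_0-\ell_3}C_0$.

Let $I_k=[t_{k-\ell_0},t_{k-\ell_0+1})$. Define a sieve by putting $\chi_k=1$ exactly when $k>k_0$ and $\Xi_{A_k,b}$ has an $\varepsilon$-hit in $I_k$.

Suppose that $q\ne0$ has time in $I_k$. Then
$$\text{moving }A\text{ and }b\text{ by at most }e^{-\lambda t_k}\text{ changes }\|Aq+b+p\|\,\|q\|^{n/m}\text{ by at most }\varepsilon^5.\tag{5.2}$$
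Indeed, the change is at most $(n+1)e^{-\lambda t_k}\|q\|^{1+n/m}\le(n+1)R^{1-\ell_0}$. With $\varepsilon_\pm=\varepsilon\pm\varepsilon^4$, it follows that for $k>k_0$
$$1_{H_{\varepsilon_-}(I_k)}(\Xi_{A,b})\le\chi_k\le1_{H_{\varepsilon_+}(I_k)}(\Xi_{A,b}).\tag{5.3}$$

**5.2. Lemma.** *Condition (4.2) holds with the numbers $p_i$ of §3.4.*

*Proof.* By (5.3), $\chi_k^{(i)}$ lies between the indicators of two events. They are time translates of the event defining $p_i$, with $\varepsilon_-$ and $\varepsilon_+$ in place of $\varepsilon$. By Siegel's formula, their $\mu_N$-measures are $p_i+O(\varepsilon^4\ell_2)$.

All the times involved lie in $[t_j,t_j+T]$, where $T=\ell_{i-1}\tau$ and $j=k-\ell_0-\ell_{i-1}+1$. Also $t_j-t_{k-\ell_i}\ge C_2T$. Apply (5.1) at level $k-\ell_i$, and then Proposition 2.4. The total error is at most
$$e^{-T}V_{k-\ell_i}+O(\varepsilon^4\ell_2)\le\varepsilon^3V_{k-\ell_i}.\qquad∎$$

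**5.3.** *Proof of Theorem 1.6.* Since $\log R=\lambda\tau$, Proposition 4.3 gives
$$mn-\frac{\Theta^+}{\lambda\tau}\le\dim S(\chi)\le mn-\frac{\Theta^-}{\lambda\tau}.$$
We have $1/\lambda=mn/(m+n)$. By Corollary 3.4, both ends agree with the formula claimed in the theorem, within its error term. The bounds do not depend on $Q$ or $k_0$, and for $N=\infty$ they do not depend on $b$. It remains to compare $S(\chi)$ with the sets $\mathcal{BA}^b$.

By (5.3), every $A\in Q\cap\mathcal{BA}^b(\varepsilon+2\varepsilon^4)$ lies in $S(\chi)$ for all large $k_0$. Countable stability of dimension gives the upper bound.

Conversely, if $A\in S(\chi)$, then $\Xi_{A,b}$ has only finitely many $\varepsilon_-$-hits. For $N=\infty$, this implies $A\in\mathcal{BA}^b(\varepsilon_-)$.

For finite $N$, discard the matrices with $Aq+b\in\mathbb Z^m$ for some $q\ne0$. They form a set of dimension $mn-m<\dim S(\chi)$. Each point of $\Xi_{A,b}\cap\mathcal R_{\varepsilon_-}(\mathbb R)$ is a real multiple of a hit. For the remaining $A$, every hit has $x\ne0$, so its line meets this region in a bounded set. Hence again $A\in\mathcal{BA}^b(\varepsilon_-)$.

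Taking $Q\subset W$ gives the lower bound. Changing $\varepsilon$ by $O(\varepsilon^4)$ does not affect the formulas. ∎

**5.4.** *Proof of Theorem 1.5.* The set $W$ contains a product of two cubes. The lower bound therefore follows from Theorem 1.6(a) and the slicing inequality [M, Theorem 7.7]. That inequality implies that if the slices of a set over a subset of $\mathbb R^m$ of positive measure all have dimension at least $s$, then the set has dimension at least $s+m$.

For the upper bound, ignore the pairs with $b\in\mathbb Q^m$, which form a set of dimension $mn$. Fix a cube $Q$ and a bounded set $\mathcal B$ of irrational vectors on which $\min_{1\le q\le M}\|qb\|_{\mathbb Z}$ is bounded below. Then $V_0$ is bounded on $\mathcal B$, so every large $k_0$ is admissible for all $b\in\mathcal B$.

Let $Y$ be the set of $(A,b)\in Q\times\mathcal B$ for which $\Xi_{A,b}$ has no $\varepsilon_+$-hit at any time $\ge t_{k_0-\ell_0}$. Countably many such sets $Y$ cover the remaining part of $\widetilde{\mathcal{BA}}(\varepsilon+2\varepsilon^4)$.

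Choose an $e^{-\lambda t_k}$-dense subset of $\mathcal B$ with $O_Y(R^{mk})$ points. Let $(A,b)\in Y$, and let $b'$ be a chosen point within $e^{-\lambda t_k}$ of $b$. By (5.2), any cube of level $k$ containing $A$ has $s_k=1$ for the sieve attached to $b'$.

By Proposition 4.3, $Y$ is therefore covered by $O_{Y,\varepsilon}(R^{(mn+m)k}e^{-\Theta^-k})$ sets of diameter $O(R^{-k})$. Thus $\dim Y\le mn+m-\Theta^-/(\lambda\tau)$, and Corollary 3.4(a) finishes the proof. ∎

## §6. Proof of Theorem 1.7

**6.1.** Fix $A$. In this section $R=2$ and $\tau=m\log2$. Let $Q\subset\mathbb R^m$ be a cube of side $e^{-t_0/m}$, with $t_0\ge0$, and put $t_j=t_0+j\tau$. Cubes of level $j$ have side $e^{-t_j/m}$.

Put $\Lambda_j=g_{t_j}L_A\mathbb Z^d$. Its dual lattice is
$$\Lambda_j^*=\{(e^{-t_j/m}u,\,e^{t_j/n}z):u\in\mathbb Z^m,\ z\in\mathbb Z^n-A^Tu\}.$$
The number $\rho=\rho(A)$ is the supremum, over compact $\mathcal K$, of the upper density of $\{j:\Lambda_j\in\mathcal K\}$.

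The *holes of step $j$* are the open cubes with centres $-(Aq+p)$ and radii $(\varepsilon/\|q\|^n)^{1/m}$, where $t_j\le n\log\|q\|<t_{j+1}$. Let $F_j(\varepsilon)$ be their union.

Put $\ell_0=\lceil5\log_2(1/\varepsilon)\rceil+1$. Let $h_j$ be the indicator of the event that the lowest corner of $Q_{j+\ell_0}$ lies in $F_j(\varepsilon)$. As in (5.3), the limit point $b$ satisfies
$$1_{F_j(\varepsilon_-)}(b)\le h_j\le1_{F_j(\varepsilon_+)}(b).\tag{6.1}$$
Finally, put
$$\Delta_j(i)=\min\{\max(2^i\|x\|,\|y\|):(x,y)\in\Lambda_j^*\smallsetminus\{0\}\}.$$

**Lemma.** *Let $Q'$ be a cube of level $j-i$, and let $\Delta=\Delta_j(i)$. The sum, over the holes of step $j$, of the proportions of $Q'$ that they occupy is*
$$\nu\tau\big(1+O(2^{-i}+\Delta^{-1}+\Delta^{-d})\big).$$

*Proof.* The lattice $\Lambda'=\{(2^{-i}x,y):(x,y)\in\Lambda_j\}$ has covolume $2^{-mi}$, and its dual has first minimum $\Delta$. By Mahler's transference theorem, $\Lambda'$ has a fundamental parallelepiped of diameter $O(1/\Delta)$.

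Rescale $Q'$ to a unit cube. The holes then correspond to the points $(x,y)\in\Lambda'$ with $1\le\|y\|^n<e^\tau$. Such a hole has centre $-x$, radius at most $2^{-i}$, and volume $2^{-mi}\cdot2^m\varepsilon\|y\|^{-n}$.

Our sum is thus trapped between two Riemann sums over $\Lambda'$ for the integral of $2^m\varepsilon\|y\|^{-n}$. Their domains are the products of the shell $\{1\le\|y\|^n<e^\tau\}$ with cubes of side $1\pm O(2^{-i})$. Over a unit cube the integral is $\nu\tau$. The error of the Riemann sums is $O(\varepsilon/\Delta)$ if $\Delta\ge1$, and $O(\varepsilon\Delta^{-d})$ otherwise. ∎

**6.2.** *The upper bound.* Take $t_0=0$ and fix $\eta>0$. Choose a compact set $\mathcal K$ and a sequence $k_r\to\infty$ along which $\mathcal G=\{j:\Lambda_j\in\mathcal K\}$ has density at least $\rho-\eta$.

Let $\sigma$ be an integer, large in terms of $\mathcal K$ and $\eta$. Call $j$ *good* if both $j-\sigma$ and $j+\sigma$ lie in $\mathcal G$. The sets $\mathcal G+\sigma$ and $\mathcal G-\sigma$ both lie in $\{j:\Lambda_j\in\mathcal K'\}$ for a larger compact set $\mathcal K'$, and this set has upper density at most $\rho$. So the good steps have lower density at least $\rho-2\eta$ along $(k_r)$.

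Let $j$ be good, and let $\varepsilon$ be small in terms of $\sigma$, $\mathcal K$ and $\eta$. Since $\Lambda_{j-\sigma}\in\mathcal K$,
$$\Delta_j(\ell_0)\gg_{\mathcal K}\min(2^{\ell_0-\sigma},e^{\sigma\tau/n}).$$
Hence $\Delta_j(\ell_0)\ge1/\eta$.

Since $\Lambda_{j+\sigma}\in\mathcal K$, every nonzero $(x,y)\in\Lambda_j$ with $\|y\|\le2e^{\tau/n}$ has $\|x\|\ge c$, where $c=c(\mathcal K,\sigma)>0$. Thus the centres of all holes of steps $\le j$ are $ce^{-t_j/m}$-separated. In particular, the holes of step $j$ are disjoint. By Lemma 6.1 and (6.1),
$$\mathbb E[h_j\mid\mathcal F_{j-\ell_0}]=(1+O(\eta))\nu\tau.\tag{6.2}$$

Now let $j'<j$ both be good, and let $Q'$ be a cube of level at most $j'$. Use the holes with parameter $\varepsilon_+$. By separation, $O_c(|Q'|e^{t_{j'}})$ holes of step $j'$ meet $Q'$. Each has radius at most $r=\varepsilon_+^{1/m}e^{-t_{j'}/m}$.

If $2r<ce^{-t_j/m}$, such a hole meets no hole of step $j$. Otherwise it meets $O_c(r^me^{t_j})$ of them, each of volume $O(\varepsilon e^{-t_j})$. Therefore
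$$|Q'\cap F_{j'}(\varepsilon_+)\cap F_j(\varepsilon_+)|\ll_c\varepsilon^2|Q'|.\tag{6.3}$$

Take $k_0\ge3\ell_0$. Put $\chi_{j+\ell_0}=h_j$ for good $j>k_0$, and $\chi_k=0$ otherwise. By (6.2) and (6.3), Lemma 4.2(b) applies with $\ell=2\ell_0$ and gives
$$\dim S(\chi)\le m-m\nu(\rho-O(\eta))+O_c(\varepsilon^2\ell_0).$$
As $Q$ and $k_0$ vary, countably many of these sets cover $\mathcal{BA}_A(\varepsilon+2\varepsilon^4)$. Since $\eta$ is arbitrary, the upper bound follows.

**6.3.** *The lower bound.* By Example 1.4, we may assume that $A^Tu\notin\mathbb Z^n$ for all nonzero $u\in\mathbb Z^m$. Take $Q\subset W$, and put
$$\theta=\varepsilon^{1/(d+1)},\qquad\ell=\lceil\theta^{1/2}/\varepsilon\rceil .$$

For $\omega=(u,z)$ with $u\in\mathbb Z^m\smallsetminus\{0\}$ and $z\in\mathbb Z^n-A^Tu$, let
$$J(\omega)=\{j\in\mathbb Z:e^{-t_j/m}\|u\|\le\theta,\ e^{t_j/n}\|z\|\le\theta\}.$$
This is a finite interval of integers. When it is nonempty, denote its left endpoint by $a(\omega)$. Each integer lies in only finitely many $J(\omega)$.

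If $j\in J(\omega)$, then the congruence
$$u\cdot b\equiv u\cdot(Aq+b+p)+z\cdot q\pmod 1$$
shows that, for a suitable constant $C$,
$$F_j(\varepsilon_+)\subset\Sigma(\omega):=\{b:\|u\cdot b\|_{\mathbb Z}\le C\theta\}.\tag{6.4}$$

On a cube of level $a(\omega)$, the function $u\cdot b$ varies by at most $m\theta$. On a cube of level at most $a(\omega)-\ell/2$, it varies by at least $1$ along some coordinate direction. Hence:

$(*)$ the cubes of level $a(\omega)$ meeting $\Sigma(\omega)$ occupy a proportion $O(\theta)$ of any cube of level at most $a(\omega)-\ell/2$.

Call $J(\omega)$ *long* if it has at least $\ell/2$ elements. Let $\mathcal L$ be the union of the long intervals with $a(\omega)>\ell$. Select a subfamily with union $\mathcal L$ that covers no point more than twice. To do so, repeatedly take the least uncovered point of $\mathcal L$ and select an interval through it reaching farthest to the right. Any $\ell$ consecutive integers then contain $O(1)$ endpoints of selected intervals.

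Choose $k_0\ge\ell$ so that $e^{t_{k_0}/n}>1/\varepsilon$, and so that every $J(\omega)$ containing a point beyond $k_0-\ell$ has $a(\omega)>\ell$. Define a sieve by putting $\chi_k=1$ in either of two cases:

1. $k=j+\ell_0$, where $j>k_0$, $j\notin\mathcal L$ and $h_j=1$;
2. $k=a(\omega)$ for a selected interval $J(\omega)$, and $Q_k$ meets $\Sigma(\omega)$.

By (6.1) and (6.4), $S(\chi)\subset\mathcal{BA}_A(\varepsilon_-)$. We estimate the conditional probabilities given $\mathcal F_{k-\ell-\ell_0}$. By $(*)$, each selected interval contributes $O(\theta)$ in case 2. In case 1 we distinguish two kinds of steps.

*Steps with $\Delta_j(\ell)\ge1/\varepsilon$.* By Lemma 6.1, the probability is at most $(1+O(\varepsilon))\nu\tau$. For these $j$, the lattice $\Lambda_j$ lies in a compact set depending only on $\varepsilon$. So these steps have upper density at most $\rho$.

*Steps with $\Delta_j(\ell)<1/\varepsilon$.* There is $\omega$ with $e^{-t_j/m}\|u\|<2^{-\ell}/\varepsilon$ and $e^{t_j/n}\|z\|<1/\varepsilon$. Here $u\ne0$ by the choice of $k_0$. Then
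$$J(\omega)\supset[j-\ell+\sigma,\ j-\sigma]$$
for an integer $\sigma\asymp\log(1/\varepsilon)$ independent of $j$. This interval is long, so $j-\sigma\in\mathcal L$. As $j\notin\mathcal L$, a selected interval ends in $[j-\sigma,j)$. Thus any $\ell$ consecutive integers contain $O(\sigma)$ steps of this kind.

Each such step has probability $O(\theta)$. Indeed, if $\Delta_j(0)\ge\theta$, then Lemma 6.1 gives the bound $O(\varepsilon\theta^{-d})=O(\theta)$. Otherwise $j\in J(\omega')$ for some $\omega'$. This interval is not long, because $j\notin\mathcal L$. So $j-\ell\le a(\omega')-\ell/2$, and (6.4) and $(*)$ give the same bound.

We have obtained bounds $p_k$ whose sum over any $\ell+\ell_0$ consecutive indices is $O(\varepsilon\ell+\theta\sigma)=O(\theta^{1/2})$. Their upper average is at most $(1+O(\varepsilon))\nu\tau\rho+O(\theta\sigma/\ell)$. Lemma 4.2(a) now gives
$$\dim\big(W\cap\mathcal{BA}_A(\varepsilon_-)\big)\ge m-m\rho\nu-O\big(\varepsilon\,\theta^{1/2}\log\tfrac1\varepsilon\big).$$
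The error is $o(\varepsilon)$, uniformly in $A$. This completes the proof of Theorem 1.7. ∎

## §7. Concluding remarks and open questions

Formula (3.2) shows where the logarithm in (1.1) comes from. Two independent $\varepsilon$-hits of a planar lattice are at least $\log(1/\varepsilon)-O(1)$ apart in time, so $p_2$ falls short of the value that would cancel the last term of (3.2). The points of a random free lattice, on the other hand, have the pair correlations of a Poisson process. The cancellation then takes place, and only collinear triples remain at order $\varepsilon^2$. They produce the constant $\gamma$.

The two ways of slicing $\widetilde{\mathcal{BA}}(\varepsilon)$ behave differently. To the accuracy of Theorem 1.5, every slice with a fixed irrational $b$ has the same codimension as the whole set. For almost every $A$, however, the slice $\mathcal{BA}_A(\varepsilon)$ has codimension $(m+o(1))2^d\varepsilon$, which is larger than $\frac{mn}{m+n}2^d\varepsilon$. Our method does not decide whether the first of these agreements is exact for all $m$ and $n$.

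It is natural to ask whether $\dim\mathcal{BA}_A(\varepsilon)=m-m(2^d\varepsilon+\gamma\varepsilon^2)+o(\varepsilon^2)$ for almost every $A$. One may also ask for weighted versions of the three theorems. There the cubes of §4 become boxes of growing eccentricity, and Lemma 4.1 no longer applies.

## References

[BFS] R. Broderick, L. Fishman, D. Simmons, *Badly approximable systems of affine forms and incompressibility on fractals*, J. Number Theory 133 (2013).

[BK] R. Broderick, D. Kleinbock, *Dimension estimates for sets of uniformly badly approximable systems of linear forms*, Int. J. Number Theory 11 (2015).

[BHKV] Y. Bugeaud, S. Harrap, S. Kristensen, S. Velani, *On shrinking targets for $\mathbb Z^m$ actions on tori*, Mathematika 56 (2010).

[BKLR] Y. Bugeaud, D. H. Kim, S. Lim, M. Rams, *Hausdorff dimension in inhomogeneous Diophantine approximation*, IMRN (2021).

[BL] Y. Bugeaud, M. Laurent, *On exponents of homogeneous and inhomogeneous Diophantine approximation*, Mosc. Math. J. 5 (2005).

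[C] J. W. S. Cassels, *An Introduction to Diophantine Approximation*, Cambridge, 1957.

[ET] M. Einsiedler, J. Tseng, *Badly approximable systems of affine forms, fractals, and Schmidt games*, J. Reine Angew. Math. 660 (2011).

[EM] A. Eskin, G. Margulis, *Recurrence properties of random walks on finite volume homogeneous manifolds*, in Random Walks and Geometry, de Gruyter, 2004.

[H] D. Hensley, *Continued fraction Cantor sets, Hausdorff dimension, and functional analysis*, J. Number Theory 40 (1992).

[HKS] M. Hussain, S. Kristensen, D. Simmons, *Metrical theorems on systems of affine forms*, J. Number Theory 213 (2020).

[Ki] W. Kim, *Effective equidistribution of expanding translates in the space of affine lattices*, Duke Math. J. 173 (2024); arXiv:2110.00706.

[KKL] T. Kim, W. Kim, S. Lim, *Dimension estimates for badly approximable affine forms*, Ergodic Theory Dynam. Systems 45 (2025).

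[KL] W. Kim, S. Lim, *Dimension bound for doubly badly approximable affine forms*, arXiv:1904.07476.

[K1] D. Kleinbock, *Badly approximable systems of affine forms*, J. Number Theory 79 (1999).

[K2] D. Kleinbock, *An extension of quantitative nondivergence and applications to Diophantine exponents*, Trans. Amer. Math. Soc. 360 (2008).

[KM1] D. Kleinbock, G. Margulis, *Bounded orbits of nonquasiunipotent flows on homogeneous spaces*, Amer. Math. Soc. Transl. 171 (1996).

[KM2] D. Kleinbock, G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998).

[KMi] D. Kleinbock, S. Mirzadeh, *Dimension estimates for the set of points with non-dense orbit in homogeneous spaces*, Math. Z. 295 (2020).

[KW] H. Koivusalo, B. Ward, *Porosity in Diophantine approximation*, arXiv:2611.00257.

[LSS] S. Lim, N. de Saxcé, U. Shapira, *Dimension bound for badly approximable grids*, IMRN (2019).

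[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge, 1995.

[PS] Y. Peres, W. Schlag, *Two Erdős problems on lacunary sequences: chromatic number and Diophantine approximation*, Bull. Lond. Math. Soc. 42 (2010).

[R] C. A. Rogers, *Mean values over the space of lattices*, Acta Math. 94 (1955).

[Sc] W. M. Schmidt, *Badly approximable systems of linear forms*, J. Number Theory 1 (1969).

[Si] D. Simmons, *A Hausdorff measure version of the Jarník–Schmidt theorem in Diophantine approximation*, Math. Proc. Cambridge Philos. Soc. 164 (2018).
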